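\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{openproblem}[definition]{Open Problem}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\field}{\mathbb{F}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\allowdisplaybreaks

\begin{document}

\title{The defining identities of Jordan quadruple systems, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bremner and Madariaga showed by computer that reversal symmetry and three explicit identities imply
all multilinear identities of degree 7 for the tetrad $abcd + dcba$.
We prove this by hand, for the same three identities, in characteristic 0 or $p > 7$.
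We read the identities as closed walks on words, which turns the theorem into a fixed point problem
for three affine involutions.
The identities then become relations with 3, 4 and 5 terms for two actions of $S_5$ on one vector.
In characteristic 0 a comparison of lengths solves these relations, without matrices or irreducible
representations.
\end{abstract}

\maketitle


\section{Introduction}

This paper concerns the theorem on which the definition of Jordan quadruple systems rests
\cite[Theorem 3.2]{BM}: three identities, with 6, 12 and 18 terms, generate the multilinear identities
of degree 7 for the tetrad modulo its symmetry.
We give a proof in which every calculation is written out.

\subsection{Motivation}

The reversible elements of a free associative algebra are closed under each operation
$a_1 \cdots a_n + a_n \cdots a_1$.
The cases $n = 2$ and $n = 3$ lead to Jordan algebras and Jordan triple systems.
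By a theorem of Cohn \cite{Cohn}, the case $n = 4$ is the first which cannot be expressed through
the Jordan product.

\begin{definition}
The \textbf{tetrad} of four elements of an associative algebra is $\{a,b,c,d\} = abcd + dcba$.
Its \textbf{symmetry} is the identity $\{a,b,c,d\} \equiv \{d,c,b,a\}$.
\end{definition}

Bremner and Madariaga \cite{BM} determined the identities of degree 7 by row reducing a
$5040 \times 5040$ matrix modulo 101.
They then reduced matrices of twice that height to select module generators from 2520 null vectors.
We know of no other proof that their three identities suffice.
Their results on degree 10, on envelopes and on the anti-tetrad are not treated here.

Several of our tools are borrowed.
Cycles in graphs labelled by permutations were used to study identities of double semigroups in \cite{BM2}.
Passing from relations in a group to fixed points of affine actions is the usual interpretation of
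first cohomology \cite{Brown}.
Equations \eqref{KK} below are instances of the Kleiss--Kuijf relations \cite{KK}, which for words of
this length are known to follow from reversal and shuffles with one letter \cite[\S 7]{EN}.
The transitive action of $S_5$ on six points goes back to Sylvester; see \cite{HMSV}.

\subsection{Outline}

In \S\ref{sectionfive} we derive consequences of three short relations among words of length five.
In \S\ref{sectionseven} we state the theorem, reduce it to those relations, and prove it in characteristic 0.
One step uses an inner product, and in \S\ref{sectionmodular} we replace that step in characteristic $p > 7$.

\subsection{Conventions}

The field $\field$ has characteristic 0 or $p > 7$.
Permutations are composed from right to left, and cycles are written in parentheses.
We identify $w \in S_n$ with the word $w(1) \cdots w(n)$, so that left multiplication renames letters and
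right multiplication rearranges positions.
The shuffle $v \sh w$ is the sum of all interleavings of the words $v$ and $w$; it is commutative and associative.


\section{Relations among words of length five} \label{sectionfive}

In this section $\xi$ is a vector in an $\field S_5$-module, fixed by $\chi = (15)(24)$.
We write $[w] = w\xi$ and extend this notation linearly.
Thus $[ijklm] = [mlkji]$, and a linear relation among these symbols remains true when the letters are renamed.
By $S_4$ we mean the stabilizer of 5.

\subsection{Two subgroups}

Set
  \[
  \sigma = (14)(23), \qquad \zeta = (1423), \qquad \rho = \zeta^2\chi = (15234),
  \]
so that $\sigma\zeta\sigma = \zeta^{-1}$ and $\zeta\rho\zeta^{-1} = \rho^2$.
The group $\cD = \langle \sigma, \zeta \rangle$ of order 8 is the stabilizer of the partition $12|34$.
The group $\cF = \langle \chi, \zeta \rangle$ of order 20 is the normalizer of $\langle\rho\rangle$, and is
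sharply 2-transitive.
We write $\xi_{ij} = [w]$, where $w \in \cF$ has end letters $i$ and $j$:
  \[
  \begin{array}{lllll}
  \xi_{15} = [12345], & \xi_{25} = [21435], & \xi_{23} = [24153], & \xi_{34} = [31524], & \xi_{14} = [13254], \\
  \xi_{45} = [43125], & \xi_{12} = [14532], & \xi_{35} = [34215], & \xi_{24} = [41352], & \xi_{13} = [32451].
  \end{array}
  \]
Elements of $\cF$ act on the subscripts, and $\rho$ shifts each row cyclically to the right.
Let $\phi$ be the sum of the first row minus the sum of the second; then $w\phi = \sgn(w)\phi$ for $w \in \cF$.
We also use the Gauss sum $G$:
  \[
  G = \rho - \rho^2 - \rho^3 + \rho^4, \qquad R = 1 + \rho + \rho^2 + \rho^3 + \rho^4, \qquad G^2 = 5 - R.
  \]

\begin{definition} \label{defvectors}
We associate the following vectors with $\xi$:
  \begin{alignat*}{2}
  y &= \xi_{15} + \xi_{25} - \xi_{12},
  &\qquad
  z &= \xi_{14} + \xi_{23} - \xi_{13} - \xi_{24},
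  \\
  y^\pm &= y \pm \zeta y,
  &\qquad
  t &= \xi_{14} + \xi_{23} + \xi_{13} + \xi_{24} - 2\xi_{12} - 2\xi_{34},
  \end{alignat*}
and $u = G\sigma\phi$.
Note that $\phi = z + y^-$, and that only $u$ involves an element outside $\cF$.
\end{definition}

\begin{lemma} \label{basic}
The following statements hold.
\begin{enumerate}
\item[(a)] $Gt = 2\phi - 5z$ and $y + \chi y = 2\xi + \rho^2 z$.
\item[(b)] $(1+\sigma)Gv = 0$ for every vector $v$ fixed by $S_4$.
\item[(c)] $\sum_{w \in S_4} wu = 0$.
\item[(d)] If $\sum_{w \in S_5} \sgn(w)[w] = 0$, then $\phi + R\sigma\phi = 0$ and $Gu = \phi + 5\sigma\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $t = (\rho + \rho^4 - 2)\xi_{34} + (\rho^2 + \rho^3 - 2)\xi_{12}$.
Multiplication by $G$ changes the two coefficients to $2R - 5(\rho + \rho^4)$ and $5(\rho^2 + \rho^3) - 2R$,
which gives the first equation.
For the second, $y + \chi y - 2\xi = \xi_{25} + \xi_{14} - \xi_{12} - \xi_{45} = \rho^2 z$.

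(b) The vector $wv$ depends only on $i = w(5)$; call it $v_i$.
Then $Gv = v_1 + v_2 - v_3 - v_4$, and $\sigma$ changes its sign.

(c) Since $S_5 = S_4\cF$, the vector $u$ lies in $\field S_4 \, \phi$.
The sum over $S_4$ annihilates $\phi$, because $\zeta \in S_4$ and $\zeta\phi = -\phi$.

(d) The even permutations $1, \sigma, \rho\sigma, \dots, \rho^4\sigma$ represent the six left cosets of $\cF$,
so the alternating sum equals $2(\phi + R\sigma\phi)$.
Now use $Gu = (5-R)\sigma\phi$.
\end{proof}

\subsection{Orbit sums}

A word has \textbf{type} 1, 2 or 3 if deleting the letter 5 leaves a word in the $\cD$-orbit of
$1234$, $1324$ or $1342$ respectively.
Equivalently, the pairs $\{1,2\}$ and $\{3,4\}$ are side by side, interlaced or nested.
Reversal preserves the type.
For a word $w$ of type $i$, we denote $\sum_{d \in \cD} d[w]$ by $p_i$, $q_i$ or $r_i$ according as
the letter 5 is at an end, next to an end, or in the middle.
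The vector $s = p_1 + p_2 + p_3 = \sum_{w \in S_4} [w]$ is fixed by $S_4$.

\begin{lemma} \label{orbits}
We have
  \[
  (1+\sigma)t = q_2 - r_3, \qquad
  (1+\sigma)y^+ = p_1 - \tfrac12 r_3, \qquad
  u = p_3 - p_2 + q_3 - q_1 + \tfrac12( r_2 - r_1 ).
  \]
\end{lemma}

\begin{proof}
With sums over $0 \le i \le 3$, the definitions and $\zeta\sigma\phi = -\sigma\phi$ give
  \[
  t = \sum \zeta^i( \xi_{14} - \xi_{12} ), \qquad
  y^+ = \sum \zeta^i( \xi_{15} - \tfrac12\xi_{12} ), \qquad
  u = \sum \zeta^i \rho\sigma\phi.
  \]
The first two claims follow.
Since $\phi$ is fixed by $\rho\chi\rho^{-1} = (13)(25)$ and $\rho\sigma = (245)$, the vector $\rho\sigma\phi$
is fixed by $(13)(24) \in \cD \setminus \langle\zeta\rangle$.
Hence $2u$ is the sum over $\cD$ of
  \begin{align*}
  \rho\sigma\phi
  &= [14352] + [41532] + [45123] + [31245] + [13425] \\
  &\quad - [53142] - [15234] - [35412] - [51324] - [34521].
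  \end{align*}
Term by term, this sum is $q_3 + r_2 + q_3 + p_3 + p_3 - p_2 - q_1 - q_1 - p_2 - r_1$.
\end{proof}

\subsection{Three relations}

The next lemma will be applied to the identities with 6 and 12 terms, and the two after it to the identity
with 18 terms.

\begin{lemma} \label{short}
Suppose that
  \begin{align}
  [ijklm] + [kjmli] + [mjilk] &= 0, \label{three} \\
  [ijklm] + [jiklm] + [ijkml] + [jikml] &= 0. \label{four}
  \end{align}
Then Lemma \ref{basic}\textup{(d)} applies, and
  \[
  \sigma y^\pm = -y^\pm, \qquad (1+\sigma)t = -u, \qquad (1+\sigma)Gt = -3(1+\sigma)\phi.
  \]
\end{lemma}

\begin{proof}
The three words in \eqref{three} have the same parity, so the alternating sum vanishes.

Let $V = (1+\sigma)(1+\zeta^2)$, the sum over the normal four-group of $S_4$.
Applying $V$ to \eqref{three} for $ijklm = 12345$, and to \eqref{four} for $ijklm = 32541$, gives
  \[
  2V[12345] = -V[32541] = V[23541].
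  \]
Thus $0 = V( 2\xi_{15} - \xi_{12} ) = 2(1+\sigma)y$.
As $\zeta^2 y = y$, it follows that $\sigma y^\pm = -y^\pm$.
The last claim now follows from $Gt = 2\phi - 5z = 5y^- - 3\phi$.

Finally, sum over $\cD$ relation \eqref{three} for $12345$, $13245$, $13425$, $12354$, and relation
\eqref{four} for $12534$, $13524$, $12345$:
  \begin{gather*}
  2p_1 + r_2 = 2p_2 + r_3 = 2p_3 + r_1 = q_1 + q_2 + q_3 = 0, \\
  r_1 = r_2 + r_3 = p_1 + q_1 = 0.
  \end{gather*}
So $p_3 = r_1 = 0$, $r_3 = -r_2 = 2p_1$, $p_2 = q_1 = -p_1$ and $q_3 = p_1 - q_2$.
Lemma \ref{orbits} gives $u = 2p_1 - q_2 = -(1+\sigma)t$.
\end{proof}

\begin{lemma} \label{shuffle}
Suppose that $[ i \sh jklm ] = 0$.
Then Lemma \ref{basic}\textup{(d)} applies, and
  \[
  \sigma t = t, \qquad 3t = u - 5s, \qquad 3(1+\sigma)y^+ = u - 2s.
  \]
\end{lemma}

\begin{proof}
The five words of $i \sh jklm$ alternate in parity, so the alternating sum vanishes.
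We can move 5 to the end of any word:
  \begin{equation} \label{KK}
  [ijk5l] = -[ (ijk \sh l)5 ], \qquad [ij5kl] = [ (ij \sh lk)5 ].
  \end{equation}
The first equation is $[ l \sh ijk5 ] = 0$.
For the second, $[ 5 \sh ijkl ] = 0$ and reversal give
  \[
  [ij5kl] = -[ijk5l] - [lkj5i] - [ijkl5] - [lkji5] = [ ( ijk \sh l + lkj \sh i - ijkl - lkji )5 ],
  \]
and the six surviving words are those of $ij \sh lk$.
Applying \eqref{KK} to $12354$, $13452$, $12534$, $13524$, $14532$, we obtain
  \[
  q_1 = q_3 = -p_1 - s, \qquad r_1 = 2s, \qquad r_2 = 2p_2 + 4p_3, \qquad r_3 = 4p_1 + 2p_2.
  \]
By Lemma \ref{orbits}, $u = 3p_3 - s$ and $(1+\sigma)y^+ = p_3 - s$.

Next, $\xi_{12} - \xi_{14} = [ ( 14 \sh 23 + 132 \sh 4 )5 ]$.
The ten shuffled words form the pairs
  \[
  1234,\ 1243; \qquad 2134,\ 2143; \qquad 1324,\ 1423; \qquad 1342,\ 1432; \qquad 2314,\ 4132.
  \]
The words in each pair are exchanged by $(34)$ or by $(13)(24)$, both of which lie in
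$\cD \setminus \langle\zeta\rangle$.
Summing over $\langle\zeta\rangle$ therefore gives $-t = 2p_1 + 2p_2 + p_3$, that is, $t = p_3 - 2s$.
All three claims follow.
\end{proof}

\begin{lemma} \label{defect}
Let $h = h_{12|34}$ be a vector fixed by $\cD$, and write $h_{ij|kl}$ for its images under $S_5$.
If
  \[
  [ i \sh jklm ] = h_{ik|lm} + h_{il|jk} - h_{ij|kl} - h_{im|kl},
  \]
then $h$ is fixed by $S_4$.
\end{lemma}

\begin{proof}
Adding four instances of the hypothesis gives
  \[
  [ 1 \sh ( 2 \sh 345 ) ] = 2( h_{14|23} - h_{13|24} + h_{14|25} - h_{15|24} ).
  \]
The transposition $(12)$ fixes the left side and negates the right side, so both vanish.
Hence $\Delta = h_{14|23} - h_{13|24}$ is negated by $(35)$.
It is also negated by $(34)$ and fixed by $(13)(24)$.
These three permutations generate $S_5$, so $w\Delta = \sgn(w)\Delta$ for all $w$.
But the images of $\Delta$ under $\langle (234) \rangle$ have sum zero.
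Thus $3\Delta = 0$, and $h_{12|34} = h_{13|24} = h_{14|23}$.
\end{proof}


\section{Identities in degree 7 for the tetrad} \label{sectionseven}

In this section we prove the theorem of Bremner and Madariaga.
We omit commas and outer braces, so that $ab\{cdef\}g$ stands for $\{a,b,\{c,d,e,f\},g\}$.

\begin{theorem} \label{main}
The tetrad satisfies the identities $I_1 \equiv I_2 \equiv I_3 \equiv 0$, where
  \begin{align*}
  I_1 &= \{abcd\}efg - dc\{baef\}g + \{dcfe\}abg - ef\{cdab\}g \\
      &\quad + \{efba\}dcg - ab\{fedc\}g,
  \\[4pt]
  I_2 &= \{abcd\}efg - dcb\{aefg\} + dc\{bgfe\}a - dce\{fgba\} \\
      &\quad + \{dcea\}bgf - a\{ecdb\}gf + \{abdc\}egf - cdb\{aegf\} \\
      &\quad + cd\{bfge\}a - cde\{gfba\} + \{cdea\}bfg - a\{edcb\}fg,
  \\[4pt]
  I_3 &= \{abcd\}efg - dc\{baef\}g + dcf\{eabg\} - \{dcfg\}bae \\
      &\quad + gfc\{dbae\} - \{gfce\}abd + e\{cfga\}bd - \{eagf\}cbd \\
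      &\quad + fga\{ecbd\} - \{fgad\}bce + dag\{fbce\} - da\{gecb\}f \\
      &\quad + \{dabc\}egf - cba\{degf\} + c\{bafg\}ed - \{cgfa\}bed \\
      &\quad + a\{fgcb\}ed - abc\{gfed\}.
  \end{align*}
Together with the symmetry, they imply all multilinear identities of degree 7 which hold for the tetrad
in associative algebras over $\field$.
\end{theorem}

These are the three identities of \cite[Theorem 3.2]{BM}.
We have only applied the symmetry to individual terms, and listed the terms of \cite{BM} in the orders
  \begin{gather*}
  1, 5, 3, 4, 2, 6; \qquad 1, 8, 10, 2, 5, 11, 3, 6, 12, 4, 7, 9; \\
  1, 17, 8, 10, 12, 9, 18, 5, 13, 6, 4, 16, 3, 7, 15, 2, 14, 11.
  \end{gather*}
In this order each identity is a closed walk: reversing the block in braces produces the word of the next
term, and the last term leads back to $abcdefg$.

\begin{proof}
Identify $a, \dots, g$ with $1, \dots, 7$.
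The reversal of the whole word is $\omega = (17)(26)(35)$, and the reversals of four consecutive positions are
  \[
  A = (14)(23), \qquad B = (25)(34), \qquad C = \omega B \omega, \qquad D = \omega A \omega.
  \]
For $T \in \{A,B,C,D\}$, let $P_T$ be the monomial with word $abcdefg$ and braces around the block reversed by $T$.
The expansion of $wP_T$ in the free associative algebra is $(w + wT)(1+\omega)$.
Hence the expansions of $I_1$, $I_2$, $I_3$ telescope to zero.

\subsubsection*{Step 1: a fixed point problem}

Let $M$ be the $S_7$-module of multilinear quaternary polynomials of degree 7, modulo the consequences of
the symmetry and of $I_1$, $I_2$, $I_3$.
In $M$ we have $TP_T = P_T$, $P_C = \omega P_B$ and $P_D = \omega P_A$.
We must show that expansion $M \to \field S_7$ is injective.
It is enough to find $H \in M$ with
  \[
  H + AH = P_A, \qquad H + BH = P_B, \qquad \omega H = H,
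  \]
for then $w \mapsto \frac12 wH$ is a left inverse of expansion.
In other words, we need a common fixed point of the affine involutions
  \[
  \hat T(v) = P_T - Tv, \qquad \hat\omega(v) = \omega v.
  \]
These satisfy $\hat C = \hat\omega \hat B \hat\omega$ and $\hat D = \hat\omega \hat A \hat\omega$, and
  \begin{equation} \label{product}
  \hat T_1 \cdots \hat T_n (v)
  = \sum_{i=1}^n (-1)^{i-1} T_1 \cdots T_{i-1} P_{T_i} + (-1)^n T_1 \cdots T_n v.
  \end{equation}
So the identities $I_1$, $I_2$, $I_3$ say that the following words give the identity map of $M$ when each
letter carries a hat:
  \[
  (AC)^3, \qquad (ADCDAB)^2, \qquad ACDADABADADCADBABD.
  \]
We shorten these words using the following involutions, and the same products with hats:
  \[
  X = ABA = (12)(35), \quad
  \mu = \omega A \omega A \omega = (14)(25)(36), \quad
  \nu = A\mu A = (14)(26)(35).
  \]
Conjugating the first word by $A\omega$ gives $(ADAX)^3$, and conjugating the second by $A$ gives $(\omega X)^4$.
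Since $DA = \mu\omega$, conjugating the third by $D$ gives
  \begin{align*}
  &(DA)\,CD\,(AD)\,ABA\,(DA)\,DC\,(AD)\,BAB \\
  &\qquad = \mu BA \mu \, X \, \mu AB \mu \, BAB
  = A ( \nu \, X\mu X\mu X \, \nu \, XAX ) A.
  \end{align*}
These manipulations use only the definitions and the fact that the letters are involutions.
Therefore
  \begin{equation} \label{relators}
  ( \hat X \hat A \hat D \hat A )^3 = 1, \qquad
  ( \hat X \hat\omega )^4 = 1, \qquad
  \hat X \hat\mu \hat X \hat\mu \hat X = \hat\nu \hat X \hat A \hat X \hat\nu.
  \end{equation}

\subsubsection*{Step 2: two copies of $S_5$}

Number the following matchings from 1 to 5:
  \[
  15|24|36, \qquad 16|25|34, \qquad 12|35|46, \qquad 13|26|45, \qquad 14|23|56.
  \]
They form a pentad, that is, a set of five matchings which together contain all 15 pairs.
There are six pentads and $S_6$ permutes them transitively \cite[\S 1]{HMSV}, so the stabilizer of this one
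has order 120.
The elements $X$, $A$, $\mu$, $\nu$ permute the five matchings as $\chi$, $\sigma$, $(34)$, $(12)$,
which generate $S_5$.
Inverting this action gives an embedding $\iota\colon S_5 \to S_6 \subset S_7$.
Conjugating $\iota$ by $(47)$ gives a second embedding $\iota'$:
  \[
  \begin{array}{c|cccccc}
  & \chi & \zeta = \sigma \cdot (34) & \rho & \sigma & (12) & (13)(24) \\ \hline
  \iota  & X & (2536) & (13652) & A & \nu & (14)(56) \\
  \iota' & X & (2536) & (13652) & A' & \omega & ADA
  \end{array}
  \]
Here $A' = DAD = (17)(23)$.
The embeddings agree on $\cF$, which we identify with its image.

The group $\iota(S_4)$ has index 2 in the stabilizer of $14|23|56$ in $S_6$, so it is normalized by $(23)$.
Consequently $K = AA'A = (47)(23)$ conjugates $\iota(S_4)$ to $\iota'(S_4)$.

\subsubsection*{Step 3: choice of origin}

From now on we multiply the action of $S_7$ on $M$ by the sign character, keeping the same affine maps.
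Since $A, B, C, D$ are even and $\omega$ is odd, the only formula that changes is $\hat\omega(v) = -\omega v$.

Let $W = \langle A, \omega \rangle$.
Averaging over $W$ shows that $M = (1-A)M + (1-\omega)M + M^W$, where $M^W$ is the space of invariants.
So some point of $\frac12 P_A + (1-A)M$ lies in $(1-\omega)M + M^W$.
This point is fixed by $\hat A$, and $\hat\omega$ displaces it by an element $\frac13 h$ of $M^W$.
Taking it as the origin, we have
  \begin{gather*}
  \hat A(v) = -Av, \qquad \hat\omega(v) = \tfrac13 h - \omega v, \qquad \hat X(v) = \xi - Xv, \\
  \hat\mu(v) = h - \mu v, \qquad \hat\nu(v) = -h - \nu v,
  \end{gather*}
for some $\xi \in M$.
Since $\hat X^2 = 1$, we have $X\xi = \xi$.

We claim that $h = 0$.
Evaluating the last relation of \eqref{relators} at the origin gives
  \[
  ( \nu + 1 + X\mu + X\mu X\mu + \nu XA ) \xi = ( X + X\mu X - 1 - \nu XAX ) h.
  \]
When $S_5$ acts through $\iota$, the vector $h$ is fixed by $\cD$, and this equation reads
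  \begin{equation} \label{five}
  \begin{split}
  &[21345] + [12345] + [13245] + [13425] + [13452] \\
  &\qquad = h_{23|45} + h_{24|13} - h_{21|34} - h_{25|34}.
  \end{split}
  \end{equation}
The left side is $[ 2 \sh 1345 ]$.
By Lemma \ref{defect}, $h$ is fixed by $\iota(S_4)$ as well as by $W$.
The orbits of $W$ are $\{1,4,7\}$ and $\{2,3,5,6\}$, and an element of order 3 in $\iota(S_4)$ joins them.
So the stabilizer of $h$ is transitive of prime degree, hence primitive.
It contains the 3-cycle $AA'$ and the odd permutation $\omega$.
By Jordan's theorem, a primitive group containing a 3-cycle contains the alternating group \cite[\S 3.3]{DM}.
Thus $h$ is fixed by $S_7$.

The second relation of \eqref{relators} gives $\sum_{i=0}^3 (X\omega)^i ( \xi - \frac13 h ) = 0$, so
$\frac13 h$ is the average of $\xi$ over $S_7$.
By \eqref{five} this average is zero, which proves the claim.

Now $\xi$ satisfies the hypothesis of Lemma \ref{shuffle} for the action through $\iota$.
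The first two relations of \eqref{relators} become
  \[
  \sum_{i=0}^2 (XADA)^i \xi = 0, \qquad \sum_{i=0}^3 (X\omega)^i \xi = 0.
  \]
For the action through $\iota'$ these are \eqref{three} and \eqref{four}.
Indeed, $XADA = \iota'((135))$, and the left cosets of $\langle\chi\rangle$ in $\langle \chi, (12) \rangle$
are represented both by the powers of $\chi \cdot (12)$ and by $1$, $(12)$, $(45)$, $(12)(45)$.

The vectors $y$, $y^\pm$, $z$, $t$, $\phi$ are the same for both actions.
Put $u = GA\phi$ and $u' = GA'\phi$, and let $s$ be the sum of the images of $\xi$ under $\iota(S_4)$.
Lemmas \ref{shuffle} and \ref{short} give
  \begin{gather}
  At = t, \qquad 3t = u - 5s, \qquad 3(1+A)y^+ = u - 2s, \label{first} \\
  A'y^\pm = -y^\pm, \qquad (1+A')t = -u', \qquad (1+A')Gt = -3(1+A')\phi, \label{second} \\
  Gu = \phi + 5A\phi, \qquad Gu' = \phi + 5A'\phi. \label{both}
  \end{gather}
We will deduce that $\frac12 y$ is the required fixed point.

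\subsubsection*{Step 4: the equality $u' = Ku$}

Let $\pi$ be the average over the group $\langle A, A' \rangle \cong S_3$, whose involutions are $A$, $A'$, $K$.
By \eqref{second}, $\pi y^+ = 0$ and $\pi u' = -2\pi t$.
Then \eqref{first} gives $\pi u = 2\pi s$ and $\pi t = -\pi s$, so $\pi u' = \pi u$.
Together with Lemma \ref{basic}(c), this shows that $\delta = u' - Ku$ satisfies
  \begin{equation} \label{delta}
  \pi\delta = 0, \qquad \sum_{w \in \iota'(S_4)} w\delta = 0.
  \end{equation}
Since $At = t$, we have $3\pi t = t + A't + Kt$, and so
  \begin{equation} \label{average}
  3\pi t = Kt - u', \qquad -9\pi t = 3u' - Ku + 5Ks.
  \end{equation}
The vector $Ks$ is fixed by $\iota'(S_4)$.

In characteristic 0 we may assume $\field = \mathbb{Q}$, because the theorem asserts an equality of ranks of
integer matrices.
Give $M$ a positive definite $S_7$-invariant inner product.
The operator $G$ is self-adjoint and $G\phi = 0$.
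Hence \eqref{both} gives
  \[
  0 = \langle \phi, Gu \rangle = \|\phi\|^2 + 5\langle \phi, A\phi \rangle, \qquad
  \|u\|^2 = \langle A\phi, Gu \rangle = \tfrac{24}{5} \|\phi\|^2.
  \]
The same calculation applies to $u'$, so $\|u'\| = \|u\|$.
By \eqref{delta}, $\delta$ is orthogonal to $\pi t$ and to $Ks$.
By \eqref{average},
  \[
  0 = \langle \delta, 3u' - Ku \rangle = 2\|\delta\|^2 + \|u'\|^2 - \|u\|^2 = 2\|\delta\|^2.
  \]
Thus $u' = Ku$.
In characteristic $p > 7$ this equality is Lemma \ref{modular} below.

\subsubsection*{Step 5: the vanishing of $\phi$}

Applying $K$ to the first equation of \eqref{average} gives $3\pi t = t - u$.
The second then becomes $3u - 3t = 2u' + 5Ks$.
We apply $(1+A')G$, which annihilates $Ks$ by Lemma \ref{basic}(b).
By \eqref{second} and \eqref{both},
  \[
  (1+A')( 3\phi + 15A\phi + 9\phi ) = 12(1+A')\phi.
  \]
Hence $A'A\phi = -A\phi$, that is, $K\phi = -\phi$.

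It follows that $\phi$ is fixed by $K\rho K = (12653)$ as well as by $\rho = (13652)$.
Neither of these 5-cycles is a power of the other, so they generate $\Alt\{1,2,3,5,6\}$.
The subgroup $\Alt\{2,3,5,6\}$ is normalized by $A'$, and therefore fixes $A'\phi$.
So for $w \in \Alt\{1,2,3,5,6\}$, the vector $wA'\phi$ depends only on $w(1)$; call it $v_{w(1)}$.
Reading off the images of 1 under the powers of the two cycles, we find
  \[
  (KGK)A'\phi = v_2 + v_3 - v_5 - v_6 = GA'\phi = u'.
  \]
Since $KA = A'K$, this gives $Ku = (KGK)A'K\phi = -u'$.
Comparison with Step 4 yields $u = u' = 0$.
By \eqref{both}, $\phi = -5A\phi = 25\phi$, and so $\phi = 0$.

\subsubsection*{Step 6: the fixed point}

Now $At = t$ and $A't = -t$.
Since $AA'$ has order 3, we get $t = 0$.
Then $s = 0$ by \eqref{first}, $z = 0$ by Lemma \ref{basic}(a), and $y^- = \phi - z = 0$.
Thus $\zeta y = y$ and $y^+ = 2y$, and \eqref{first} and \eqref{second} give $Ay = A'y = -y$.
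As $\omega \in A'\langle\zeta\rangle$, we also have $\omega y = -y$.
Finally, $y + Xy = 2\xi$ by Lemma \ref{basic}(a).
So $\frac12 y$ is fixed by $\hat A$, $\hat\omega$ and $\hat X$, and hence by $\hat B = \hat A \hat X \hat A$.
\end{proof}

\begin{openproblem}
Can the generators in \cite{BM} for the identities of degree 7 of the anti-tetrad $abcd - dcba$ be treated
by a similar fixed point argument?
\end{openproblem}


\section{Step 4 in positive characteristic} \label{sectionmodular}

In this section we prove that $u' = Ku$ in characteristic $p > 7$, using the proof above only as far as
\eqref{average}.
For $n \le 7$ the algebra $\field S_n$ is split semisimple, with simple modules $S^\lambda$.
We need two classical facts \cite{JK,VO}.
\begin{itemize}
\item
Pieri's rule: the restriction of $S^\lambda$ to $S_m \times S_k$ contains the tensor product of $S^\kappa$
with the trivial (respectively sign) module if and only if $\kappa \subset \lambda$ and no two boxes of
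$\lambda/\kappa$ share a column (respectively row).
\item
Young's seminormal form: the skew module $S^{\lambda/\kappa}$ has a basis indexed by standard tableaux and
adapted to restriction.
An adjacent transposition fixes a basis vector if its two letters share a row.
If they share neither a row nor a column, it preserves the plane spanned by that vector and the vector with
the two letters exchanged.
Its matrix on this plane has trace 0, and the off-diagonal entries have product $1 - d^{-2}$, where $d$ is
the axial distance.
Here $2 \le |d| \le 6$, so these entries are nonzero.
\end{itemize}

\begin{lemma} \label{modular}
In characteristic $p > 7$ we have $u' = Ku$.
\end{lemma}

\begin{proof}
Each relation obtained for $\xi$ says that an element of $\field S_7$ annihilates it.
So we may project onto a simple summand and assume $\xi \in S^\lambda$.
Let $\tau = (47)$, which commutes with $\cF$.
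Both $\tau$ and $(23)$ commute with $\pi$.

Suppose first that $\tau\phi = \varepsilon\phi$ with $\varepsilon = \pm 1$, and put $J = \varepsilon \cdot (23)$.
Then $Ku = Ju'$ and $\delta = (1-J)u'$, and $-2(1-J)\pi t = \pi\delta = 0$.
Applying $1-J$ to the second equation of \eqref{average} gives $4\delta = -5(1-J)Ks$.
Since $(23)$ normalizes $\iota'(S_4)$, this group fixes $\delta$.
Hence $\delta = 0$ by \eqref{delta}.

It remains to exclude the case in which $(1+\tau)\phi$ and $(1-\tau)\phi$ are both nonzero.
The sign character of $\cF$ induces the module $S^{1^5} \oplus S^{32}$ of $\Sym\{1,2,3,5,6\}$; see \cite[\S 1]{HMSV}.
The two forms of Pieri's rule then leave only $\lambda = 21^5$, $43$, $421$, $331$.

The module $S^{21^5}$ is spanned by $e_1, \dots, e_7$, where $\sum e_i = 0$ and $we_i = \sgn(w)e_{w(i)}$.
In it we have $\phi = \alpha e_4 + \beta e_7$.
The equations $\phi + RA\phi = \phi + RA'\phi = 0$ of Lemma \ref{basic}(d) give $\alpha = 6\beta$ and
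$\beta = 6\alpha$.
So $\phi = 0$, a contradiction.

In the other three cases, consider $\psi = (1+(23))(1+\tau)\phi$.
It is nonzero, since otherwise $(1+\tau)\phi$ would be alternating under
$\langle \cF, (23) \rangle = \Sym\{1,2,3,5,6\}$, whereas $\lambda$ has fewer than five rows.
For the same reason, $\psi$ lies in the $S^{32}$-isotypic component for this group.
It is fixed by $(23)$ and $(56)$ and negated by $\zeta$, so it generates a copy of $S^{31}$ under $\Sym\{2,3,5,6\}$.
The vectors of $S^{31}$ fixed by $(23)$ and $(56)$ form a line.
We may therefore regard $\psi$ as a $\tau$-fixed vector of the module $S^{\lambda/31}$ for $\Sym\{1,4,7\}$,
supported on the tableaux with 1 in box $(2,2)$.

No two boxes of $\lambda/31$ share a column, so this module has a nonzero invariant linear form $\ell$.
Because the off-diagonal entries above are nonzero, and any two standard tableaux are joined by adjacent
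exchanges, $\ell$ is nonzero on every basis vector.
The tableaux with 1 in box $(2,2)$ span a $\tau$-stable plane in which the fixed line is spanned by $\psi$.
As $\ell$ vanishes on the other eigenline, $\ell(\psi) \ne 0$.
On vectors fixed by $(23)$, the operator $\pi$ is the average over $\Sym\{1,4,7\}$.
Hence $\pi\psi \ne 0$, and so $\pi\phi \ne 0$.

However, applying $\pi G$ to $3t = u - 5s$ gives $\pi Gt = 2\pi\phi$, by \eqref{both} and Lemma \ref{basic}(b).
Equation \eqref{second} gives $\pi Gt = -3\pi\phi$.
Thus $\pi\phi = 0$, a contradiction.
\end{proof}


\end{document}
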